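\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,xspace,hyperref}
\hypersetup{hidelinks}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\APC}{\ensuremath{\mathsf{APC}_1}\xspace}
\newcommand{\PV}{\ensuremath{\mathsf{PV}_1}\xspace}
\newcommand{\pv}{\ensuremath{\mathsf{PV}}\xspace}
\newcommand{\EF}{\ensuremath{\mathsf{EF}}\xspace}
\newcommand{\WF}{\ensuremath{\mathsf{WF}}\xspace}
\newcommand{\Circuit}{\mathsf{Circuit}}
\newcommand{\ttable}{\mathsf{tt}}
\newcommand{\lear}{\mathsf{lear}}
\newcommand{\aut}{\mathsf{aut}}
\newcommand{\guess}{\mathsf{guess}}
\newcommand{\Log}{\mathit{Log}}
\newcommand{\poly}{\mathit{poly}}
\newcommand{\onto}{\twoheadrightarrow}

\begin{document}

\title{{\bf Learning versus automatability of Frege systems\\ without natural proofs}}
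\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $P$ be a strong, well-behaved propositional proof system with short proofs that some function $h$ is hard on average. Pich and Santhanam showed that the following two conditions on $P$ are equivalent.
\begin{itemize}
\item[1.] {\bf Provable learning.} There are subexponential-size circuits which $P$-provably learn polynomial-size circuits from membership queries.
\item[2.] {\bf Provable automatability.} There are small circuits which $P$-provably automate $P$ on formulas expressing circuit lower bounds.
\end{itemize}
We give a simpler proof, with the same parameters. The original argument extracts a natural property from the automating circuits and then formalizes a hybrid argument with approximate probabilities. We replace both steps by an exact count. The automating circuits separate every easy function $g$ from $g\oplus h$. Moving from $g$ to $g\oplus h$ bit by bit yields a predictor which has exactly the same advantage on every seed of the Nisan-Wigderson generator. One application of the dual weak pigeonhole principle then completes the analysis of the learner.
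\end{abstract}

\section{Introduction}

A theorem of Pich and Santhanam \cite{PS} ties together two algorithmic tasks: learning an unknown circuit and finding a short propositional proof.
\bigskip

\noindent {\bf Learning algorithms.} We use Valiant's model \cite{V} with membership queries and the uniform distribution. The learner may query a function $f$ which has a small circuit, and it prints a circuit called its hypothesis. It has error $\epsilon$ and confidence $\delta$ if, with probability at least $\delta$, the hypothesis differs from $f$ on at most an $\epsilon$ fraction of inputs.
\medskip

\noindent {\bf Automatability.} To automate a proof system $P$, in the sense of Bonet, Pitassi and Raz \cite{BPR}, is to find $P$-proofs in time polynomial in the length of the shortest one. The tautologies relevant here say that a given truth-table has no small circuit. The automating circuits must find a proof of such a worst-case lower bound whenever a stronger, average-case lower bound for the same function has a short proof.

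\subsection{Our result}

We give a new proof of the main theorem of \cite{PS}.

\begin{theorem}[Pich-Santhanam; informal, cf.\ Theorem \ref{t:main}]\label{t:informal}
Suppose that $P$ simulates Je\v{r}\'abek's system \WF, has some basic closure properties, and has short proofs that a function $h$ is hard on average for circuits of size $2^{n/4}$. Then $P$ proves efficiently that subexponential-size circuits learn polynomial-size circuits if and only if $P$ proves efficiently that small circuits automate $P$ on circuit lower bound formulas.
\end{theorem}

From bounded arithmetic we import three general facts, all of which the original proof uses as well: Cook's translation, a witnessing theorem for the theory \APC, and the specification of the counting function that occurs in the statement of the theorem. The proof itself occupies Sections \ref{s:learner} and \ref{s:main}.

\subsection{Outline of the proof}

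For the direction from learning to automatability we follow \cite{PS}. If $f$ is hard on average, the learner fails on $f$. Substituting $f$ into the proof of the learner's correctness then gives a proof that $f$ has no small circuit.

The converse is the difficult direction. It starts with Razborov's XOR trick \cite{Rba,Rpairs}. If $g$ is easy, then the lower bound for $g$ has no proof, while the lower bound for $g\oplus h$ has a short one. So the automating circuits give a test $D$ on truth-tables of length $M$ such that
\begin{equation}\label{e:intro}
D(g)=0\quad\text{and}\quad D(g\oplus h)=1\qquad\text{for every easy }g.
\end{equation}

\noindent {\bf The original route.} In \cite{PS} this information is turned into a natural property \cite{RR}, by an approximate counting argument showing that one of two sets is large. The property is then passed to the learner of Carmosino, Impagliazzo, Kabanets and Kolokolova \cite{CIKK}, which compares the output of a Nisan-Wigderson generator with a random string. The main technical work is to analyse this learner inside \APC \cite[Theorem 9]{PS}. There the acceptance probability of each hybrid can only be estimated, and the errors have to be followed through Yao's argument and through several averaging steps.
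\medskip

\noindent {\bf Shifting instead of randomizing.} Largeness is a statement about random strings, whereas (\ref{e:intro}) holds for each easy $g$ separately. We keep it in this form. Let $g$ be one output of the generator, and change $g$ into $g\oplus h$ one position at a time. Along the way the value of $D$ goes from 0 to 1. From this we define two guesses for each bit of $g$, which look only at the other bits, so that
\[
\text{\emph{exactly $M+1$ of the $2M$ guesses are correct.}}
\]
This is a telescoping sum of $M$ integers, and it holds for every seed. If few hypotheses of the learner were good, the surplus of correct guesses would violate the dual weak pigeonhole principle.

In this way we avoid natural properties, largeness, the probabilities of the hybrids, and the calculus of unions, products and averages of approximate sizes. Only one set is ever counted approximately, namely the success event which the theorem itself mentions. We also do not formalize the construction of designs, since a design can be given as advice and checked.

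\subsection{Related results}

The closest work is \cite{PS}. The theorem, its formalization and the first implication come from there, and our Lemmas \ref{l:transfer} and \ref{l:inst} isolate two steps which are carried out there in special cases. The link between proof search and tests like (\ref{e:intro}) is due to Razborov \cite{Rba,Rpairs} and Kraj\'{i}\v{c}ek \cite{Kint}. Our learner is a variant of the one in \cite{CIKK}, which rests on the reconstruction procedure of Nisan and Wigderson \cite{NW} and on Yao's predictor \cite{Y}. Counting by explicit surjections is Je\v{r}\'abek's method \cite{Jwphp,Japx}. Our contribution is the choice of hybrids in Lemma \ref{l:learner} and the exact count that it permits.

The logical strength of Yao's argument has been studied recently. Chen, Li, Oliveira and Williams \cite{CLOW} formalize it from axioms for approximate counting. Korten, Li, Oliveira and Ren \cite{KLOR} show that an associated refutation problem is equivalent to a weak pigeonhole principle. We do not need these results.

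\section{Preliminaries}

We identify a Boolean function with its truth-table, and a number $b$ with the interval $[0,b)$. A circuit \emph{$\rho$-approximates} $f$ if it agrees with $f$ on at least a $\rho$ fraction of inputs. All assertions about sequences of circuits or formulas are meant for all sufficiently large input lengths.

\subsection{Bounded arithmetic and propositional logic}

See \cite{Kpc} for background. The theory \PV has a symbol, called a \pv-function, for each p-time algorithm, and it has induction for p-time predicates. We write $L\in\Log$ if $L$ is the length of a number. Counts and sums over $L\in\Log$ items are p-time, so \PV handles them exactly. It also verifies the usual constructions of circuits: composition, table lookup, and the conversion of a p-time algorithm with fixed advice into a circuit.

Write $U\onto V$ if there is a circuit under which every element of $V$ has a preimage in $U$. Je\v{r}\'abek's theory \APC extends \PV by the \emph{dual weak pigeonhole principle}:
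\begin{equation}\label{e:php}
\text{if } x>0 \text{ and } L\in\Log,\text{ then } xL\onto x(L+1)\text{ is false.}
\end{equation}

A $\Pi^b_1$-formula $\varphi$ asserts that a p-time predicate holds for all strings up to a polynomial length. Its \emph{translations} $\|\varphi\|$ are polynomial-size propositional formulas, with atoms for these strings and for the computation of the predicate. By Cook's theorem \cite{C}, if \PV proves $\varphi$, then the formulas $\|\varphi\|$ have polynomial-size proofs in the Extended Frege system \EF. The system \WF \cite{Jwphp} is a Frege system whose lines are circuits, with an additional pigeonhole axiom. It simulates \EF.

We use the following general witnessing theorem. It combines Buss's witnessing theorem \cite{B} with Je\v{r}\'abek's result \cite{Jwphp} that a failure of (\ref{e:php}) gives small circuits for all long truth-tables.

\begin{theorem}[M\"uller-Pich \cite{MP}]\label{t:wit}
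Let $\alpha$ be quantifier-free and suppose $\APC\vdash\exists x\,\alpha(a,x)$. There are a constant $c$ and \pv-functions $G,W$ for which \PV proves the following. If $H$ is a truth-table of length $2^j\ge(|a|+2)^c$, then $W(a,H)$ is a circuit of size at most $2^{j/4}$, and either this circuit computes $H$ or $\alpha(a,G(a,H))$ holds.
\end{theorem}

\subsection{Approximate counting}

Call a function on $j$ variables \emph{hard} if no circuit of size $2^{j/4}$ $(1/2+2^{-j/4})$-approximates it. Let a circuit $C$ define a set $Y\subseteq\{0,1\}^r$, put $T=2^r$, and let $\delta^{-1}\in\Log$. Je\v{r}\'abek's counting function is a \pv-function which takes $C$, $\delta$ and a truth-table $y$, and returns an estimate $\sigma$ of $|Y|$. The length of $y$ is prescribed; it is polynomial in $|C|$ and $\delta^{-1}$, and grows with them. Probabilities are formalized by
\[
{\Pr}^y[Y]_\delta:=\sigma/T.
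\]
We need only the specification of this function.

\begin{theorem}[Je\v{r}\'abek {\cite[Theorem 2.7, Lemma 2.14]{Japx}}]\label{t:size}
\APC proves that if $y$ is hard and has the prescribed length, then for $e=\lfloor\delta T\rfloor$ and some $v,v'>0$,
\[
v\times(\sigma+e)\onto v\times Y\qquad\text{and}\qquad v'\times(Y\mathbin{\dot\cup}e)\onto v'\times\sigma .
\]
\end{theorem}

In \cite{Japx} the hard function is supplied by an oracle. We pass it as an argument, as is done in the definition of the formulas of \cite[Section 3.2]{PS}.

\section{Formalizing complexity-theoretic statements}

This section recalls the three families of formulas from \cite{PS}. A system \emph{proves efficiently} a sequence of formulas if it has proofs of them of polynomial size.

\subsection{Circuit lower bounds}

The formula $\ttable(f,s)$ is the translation of ``no circuit of size $s$ computes $f$''. The formula $\ttable(f,s,1/2-\epsilon)$ is the translation of ``no circuit of size $s$ $(1/2+\epsilon)$-approximates $f$''. In both, the bits of the truth-table $f$ are substituted after translating, and the remaining atoms describe a circuit and its computations. Provably in \PV, a circuit violating the lower bound gives a falsifying assignment.

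\subsection{Learning algorithms}

A learner is an oracle circuit $A$ which, on a random string $\omega\in\{0,1\}^r$, prints a hypothesis $A^f(\omega)$. In particular, the hypothesis is no larger than $A$. Let $f$ have $n$ inputs, where $2^n\in\Log$. The \emph{success set}
\[
Y=\{\omega\mid A^f(\omega)\ (1/2+\epsilon)\text{-approximates }f\}
\]
is defined by a circuit of size $\poly(2^n,|A|)$. For a sequence $h=\{h_j\}$ of hard functions, $\lear^h_\delta(A,\Circuit[n^k],1/2-\epsilon,\epsilon)$ is the translation of
\[
\text{``for all $f$ and $C$, if $C$ has size $n^k$ and computes $f$, then ${\Pr}^y[Y]_\delta\ge\epsilon$'',}
\]
where $y$ is the member of $h$ of the prescribed length.

\subsection{Automatability}

For a set $\Phi$ of pairs of formulas, $\aut_P(B,\Phi,s)$ is the translation of
\begin{quote}
``for all $\langle\psi,\phi\rangle\in\Phi$ and $t\le s$, if $\psi$ has a $P$-proof of size $t$, then the circuit $B$ on input $(\phi,1^t)$ outputs a $P$-proof of $\phi$''.
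\end{quote}

\section{Learning algorithms from separating circuits in \texorpdfstring{\APC}{APC1}}\label{s:learner}

Let $m+2\le n$ and $M=2^m$. A \emph{design} is a list of sets $S_0,\dots,S_{M-1}\subseteq\{1,\dots,d\}$ with $|S_i|=n$ and $|S_i\cap S_j|<m$ for $i\ne j$. For a function $f$ with $n$ inputs and a seed $w\in\{0,1\}^d$, the Nisan-Wigderson generator outputs the string $g_w\in\{0,1\}^M$ given by
\[
g_w(i)=f(w|S_i),
\]
where $w|S_i$ lists the bits of $w$ in the positions $S_i$.

\begin{lemma}\label{l:learner}
There is a \pv-function which maps a design, a circuit $D$ with $M$ inputs and a string $h\in\{0,1\}^M$ to a learner $A$ of size $\poly(M,d,|D|)$, such that \APC proves the following. Let $2^n,\delta^{-1}\in\Log$ and $\delta\le\epsilon\le 1/(16M)$. Suppose that $f$ satisfies
\begin{equation}\label{e:sep}
D(g_w)=0\quad\text{and}\quad D(g_w\oplus h)=1\qquad\text{for every seed }w.
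\end{equation}
Then the success set $Y$ of $A$ has ${\Pr}^y[Y]_\delta\ge\epsilon$, for every hard $y$ of the prescribed length.
\end{lemma}

\begin{proof}
{\bf The guesses.} Fix a seed $w$. For $0\le i\le M$, let $z_i$ agree with $g_w\oplus h$ in the positions below $i$, and with $g_w$ elsewhere. For $i<M$ and $b\in\{0,1\}$, let $z_i^b$ be $z_i$ with position $i$ set to $b$, and put
\[
\guess(w,i,b)=b\oplus\bigl(h(i)\wedge D(z_i^b)\bigr).
\]
This value is computed from the bits $g_w(j)$ with $j\ne i$. Call the triple $(w,i,b)$ \emph{correct} if $\guess(w,i,b)=g_w(i)$.

We claim that the number of correct triples among $(w,i,0)$ and $(w,i,1)$ is
\[
1-D(z_i)+D(z_{i+1}).
\]
If $h(i)=0$, the guess is $b$, so exactly one triple is correct, and also $z_{i+1}=z_i$. Now let $h(i)=1$. For $b=g_w(i)$ we have $z_i^b=z_i$, so the triple is correct iff $D(z_i)=0$. For the other $b$ we have $z_i^b=z_{i+1}$, so the triple is correct iff $D(z_{i+1})=1$. This proves the claim.

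Summing over $i<M$ and using (\ref{e:sep}), the number of correct triples with seed $w$ is
\begin{equation}\label{e:count}
M-D(g_w)+D(g_w\oplus h)=M+1.
\end{equation}
The sum has $M\in\Log$ terms, so this computation takes place in \PV.
\medskip

\noindent{\bf The learner.} The random string of $A$ is a triple $(w,i,b)$. For $x\in\{0,1\}^n$, let $w^x$ be $w$ with $x$ written in the positions $S_i$. The hypothesis of $A$ is the function
\[
x\mapsto\guess(w^x,i,b).
\]
For $j\ne i$, the bit $g_{w^x}(j)$ depends on fewer than $m$ bits of $x$, so $A$ can tabulate it with at most $M$ queries to $f$. It then prints a circuit which looks these bits up, forms $z_i^b$ and evaluates the guess. Hence $A$ has size $\poly(M,d,|D|)$.

The $2^n$ triples $(w^x,i,b)$ form a \emph{line}, and the lines partition the triples. All triples in a line give the same hypothesis, so $Y$ is a union of lines. Since $g_{w^x}(i)=f(x)$, the correct triples in a line correspond to the inputs on which its hypothesis agrees with $f$. Therefore a line outside $Y$ has at most $(1/2+1/(4M))2^n$ correct triples.
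\medskip

\noindent{\bf The pigeonhole principle.} There are $T=2M\cdot2^d$ triples. Let $X$ be the set of the correct ones, and put $u=T/(8M)=2^{d-2}$. Send a correct triple to the pair consisting of its seed and its rank among the correct triples with that seed. By (\ref{e:count}) and $(M+1)2^d=(4M+4)u$, this shows
\begin{equation}\label{e:one}
X\onto(4M+4)u.
\end{equation}
Next, send a line and a number $j<(1/2+1/(4M))2^n$ to the $j$th correct triple in that line, if there is one. There are $T/2^n$ lines, and $(1/2+1/(4M))T=(4M+2)u$, so
\begin{equation}\label{e:two}
(4M+2)u\onto X\setminus Y.
\end{equation}
Both maps are p-time, because they inspect only $2M$ and $2^n$ triples respectively.

Suppose that the estimate $\sigma$ of $|Y|$ is less than $\epsilon T$. Then $\sigma+\lfloor\delta T\rfloor\le2\epsilon T\le u$, so Theorem \ref{t:size} gives $v\times u\onto v\times Y$ for some $v>0$. Combining this with $v$ copies of (\ref{e:two}), and then applying $v$ copies of (\ref{e:one}), we obtain
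\[
vu\,(4M+3)\ \onto\ v\times X\ \onto\ vu\,(4M+4).
\]
Since $4M+3\in\Log$, this contradicts (\ref{e:php}).
\end{proof}

\section{Main theorem}\label{s:main}

\begin{definition}[\cite{PS}]\label{d:decent}
Let $P$ be a proof system over a finite complete set of connectives. It is \emph{\APC-decent} if it proves efficiently its reflection principle (``every formula with a $P$-proof is true under every assignment''), and if \pv-functions perform the following operations, provably in \APC:
\begin{itemize}
\item[1.] turn a \WF-proof of $\phi$ into a $P$-proof of $\phi$;
\item[2.] turn a $P$-proof of $\phi$ into a $P$-proof of any given substitution instance of $\phi$;
\item[3.] turn $P$-proofs of $\phi$ and $\phi\rightarrow\psi$ into a $P$-proof of $\psi$.
\end{itemize}
\end{definition}

As in \WF, and as is common for systems of this strength (cf.\ \cite{Pud}), formulas are written as circuits. Thus they may share subformulas, also in Item 2.\footnote{We use sharing only to remove extension axioms, in the proof of Lemma \ref{l:transfer}. The original proof relies on the same removal \cite[Lemma 3, Item 3]{PS}. If $P$ is restricted to tree-like formulas, this removal should be counted among its closure properties, and nothing else in our proof changes.}

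For the rest of the paper, $P$ is \APC-decent and proves efficiently the formulas $\ttable(h_j,2^{j/4},1/2-2^{-j/4})$ for a sequence of functions $h=\{h_j\}_{j>n_1}$.

A \emph{statement} is a $\Pi^b_1$-formula $\varphi(a)$ together with a sequence of values $a_n$ of its parameters. The parameters hold all non-uniform data, such as circuits, truth-tables, and numbers like $2^n$ written in unary. We call the statement \emph{provable} if the translations $\|\varphi(a_n)\|$ have $P$-proofs of size $\poly(|a_n|)$. Three kinds of statements are provable from the outset:
\begin{itemize}
\item the reflection principle for $P$;
\item the hardness of any $h_j$ that is among the parameters;
\item any true p-time fact about the parameters, by evaluating it.
\end{itemize}
The next lemma lets us argue in \APC from finitely many provable premises.

\begin{lemma}\label{l:transfer}
Let $\varphi,\psi$ be $\Pi^b_1$-formulas with $\APC\vdash\varphi(a)\rightarrow\psi(a)$. If $\varphi(a_n)$ is provable, then so is $\psi(a_n)$.
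\end{lemma}

\begin{proof}
Write $\varphi$ as $\forall x\,\alpha(a,x)$ and $\psi$ as $\forall z\,\beta(a,z)$, with the length bounds absorbed into the quantifier-free formulas $\alpha,\beta$. Then \APC proves $\exists x\,(\alpha(a,x)\rightarrow\beta(a,z))$. By Theorem \ref{t:wit}, \PV proves that for every truth-table $H$ longer than a fixed polynomial in $|a|+|z|$,
\[
\bigl(W(a,z,H)\text{ does not compute }H\bigr)\ \wedge\ \alpha(a,G(a,z,H))\ \rightarrow\ \beta(a,z).
\]
Translate this to \EF, and hence to $P$. Substitute $a_n$ for $a$ and $h_j$ for $H$, with $j=O(\log|a_n|)$ large enough. The two premises follow in \EF from substitution instances of $\ttable(h_j,2^{j/4},1/2-2^{-j/4})$ and of $\|\varphi(a_n)\|$, and these instances have short $P$-proofs. So we get a short $P$-proof of $E\rightarrow\|\psi(a_n)\|$, where $E$ consists of extension axioms which define, from $z$, the atoms used to evaluate the premises. Replace each of these atoms by the circuit that defines it. This turns $E$ into a conjunction of formulas $\chi\leftrightarrow\chi$, which we remove by modus ponens.
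\end{proof}

Both directions of the theorem specialize a general proof to a particular function. The following lemma says that $P$ can verify this process.

\begin{lemma}\label{l:inst}
Let $\tau(g)$ be $\ttable(g,s)$ or $\ttable(g,s,1/2-\epsilon)$, and let $\theta$ be a p-time predicate. Suppose that the statement
\[
\text{``for all $u,g$, if $\theta(u,g)$, then the lower bound expressed by $\tau(g)$ holds''}
\]
is provable. Then there are circuits $I$, of size polynomial in its parameters, for which the following statement is provable:
\[
\text{``for all $u,g$, if $\theta(u,g)$, then $I(u,g)$ is a $P$-proof of $\tau(g)$''.}
\]
\end{lemma}

\begin{proof}
We have a short $P$-proof $\pi$ of $\Theta(u,g,q)\rightarrow\tau(g)$, where $u,g,q$ are atoms and $\Theta$ says that $q$ is an accepting computation of $\theta(u,g)$. Hardwire $\pi$ into $I$. Given values $u,g$ satisfying $\theta$, the circuit $I$ computes $q$ and substitutes these three strings into $\pi$. The antecedent becomes a true formula without atoms. Now $I$ writes a Frege proof of it, deriving each subformula or its negation from the bottom up. It converts this proof to a $P$-proof and applies modus ponens.

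By induction on subformulas and Definition \ref{d:decent}, \APC proves that $I$ succeeds, provided that $\pi$ is a $P$-proof of the implication above. This proviso is a true p-time fact, so Lemma \ref{l:transfer} applies.
\end{proof}

\begin{theorem}[{\cite[Theorem 10]{PS}}]\label{t:main}
Let $P$ be an \APC-decent proof system which proves efficiently $\ttable(h_n,2^{n/4},1/2-2^{-n/4})$ for a sequence $h=\{h_n\}_{n>n_1}$. Fix constants $K>0$ and $0<\gamma<1$, and put $\epsilon_n=2^{-Kn^\gamma}$. The following are equivalent.
\begin{itemize}
\item[1.] {\bf Provable learning.} For all $k\ge1$ and $\ell\ge K+1$, there are circuits $A$ of size $2^{Kn^\gamma}$ for which $P$ proves efficiently
\[
\lear^h_{2^{-\ell n^\gamma}}(A,\Circuit[n^k],1/2-\epsilon_n,\epsilon_n).
\]
\item[2.] {\bf Provable automatability.} For all $k\ge1$ and all functions $s(n)\ge2^n$, there are circuits $B$ of size $s^{O(1)}$ for which $P$ proves efficiently
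\[
\aut_P(B,\Phi_k,s).
\]
Here $\Phi_k$ consists of the pairs $\langle\ttable(f,2^{Kn^\gamma},1/2-\epsilon_n),\ttable(f,n^k)\rangle$, where $f$ ranges over the functions with $n$ inputs.
\end{itemize}
\end{theorem}

\begin{proof}
\noindent{\bf ($1.\rightarrow2.$)} Given $k$ and $s$, take $A$ from Item 1 with $\ell=K+1$, and put $\delta=2^{-\ell n^\gamma}$. Let $Y$ be the success set of $A$ on $f$, and let $\theta(f)$ be the predicate ${\Pr}^y[Y]_\delta<\epsilon_n$, where $y$ is the appropriate member of $h$. The contrapositive of Item 1 says that if $\theta(f)$, then $f$ has no circuit of size $n^k$. By Lemma \ref{l:inst}, there are circuits $I$ of size $2^{O(n)}$ which provably output a $P$-proof of $\ttable(f,n^k)$ whenever $\theta(f)$ holds. Let $B$ read $f$ from its input formula and output $I(f)$. Then $B$ has size $s^{O(1)}$.

Argue in \APC. Suppose that $\ttable(f,2^{Kn^\gamma},1/2-\epsilon_n)$ has a $P$-proof of size at most $s$. By reflection, no circuit of size $2^{Kn^\gamma}$ $(1/2+\epsilon_n)$-approximates $f$. The hypotheses of $A$ are no larger than this, so $Y$ is empty. As $y$ is hard, Theorem \ref{t:size} gives $v'\times e\onto v'\times\sigma$. If $e=0$ then $\sigma=0$, and otherwise $\sigma<2e$ by (\ref{e:php}) with $L=1$. In both cases ${\Pr}^y[Y]_\delta\le2\delta<\epsilon_n$. So $\theta(f)$ holds, and $B$ outputs a $P$-proof of $\ttable(f,n^k)$. By Lemma \ref{l:transfer}, $P$ proves efficiently $\aut_P(B,\Phi_k,s)$.
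\bigskip

\noindent{\bf ($2.\rightarrow1.$)} Given $k$ and $\ell$, put $m=\lceil n^{\gamma/2}\rceil$ and $M=2^m$.
\medskip

\noindent\emph{The generator.} We take the design of \cite{NW}. Let $F$ be a field whose size is a power of two between $n$ and $2n$, and let $U\subseteq F$ have $n$ elements. Let $p_i$ be the polynomial of degree less than $m$ whose coefficients are the bits of $i$, and put $S_i=\{(t,p_i(t))\mid t\in U\}\subseteq U\times F$. Distinct polynomials agree on fewer than $m$ points, so this is a design with $d\le2n^2$. A circuit of size $\poly(n)$ lists $S_i$ given $i$. We take the design and this circuit as parameters. Their properties can be checked in time $\poly(M,n)$, so they are true p-time facts and need no proof in \APC.

Suppose that a circuit $C$ of size $n^k$ computes $f$. View $g_w$ as a function with $m$ inputs. It is computed by listing $S_i$, looking up the bits of the hardwired seed $w$, and applying $C$. This circuit has size $n^k+\poly(n)\le m^{k'}$ for a constant $k'$, and \PV verifies the construction. Call a function with $m$ inputs \emph{easy} if it has a circuit of size $m^{k'}$.
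\medskip

\noindent\emph{The separating circuit.} Let $\theta(C',g)$ say that $C'$ is a circuit of size $m^{k'}$ computing $g\oplus h_m$. Suppose that $\theta(C',g)$ holds and that a circuit $C''$ of size $2^{Km^\gamma}$ $(1/2+\epsilon_m)$-approximates $g$. Then $C'\oplus C''$ $(1/2+\epsilon_m)$-approximates $h_m$. As $\gamma<1$, this circuit has size at most $2^{m/4}$ and $\epsilon_m\ge2^{-m/4}$, which contradicts the hardness of $h_m$. So by Lemmas \ref{l:transfer} and \ref{l:inst}, there is a constant $c\ge1$ such that circuits of size $2^{cm}$ provably output a $P$-proof of $\ttable(g,2^{Km^\gamma},1/2-\epsilon_m)$ whenever $\theta(C',g)$ holds. These proofs have size at most $2^{cm}$.

Apply Item 2 with $k'$ and $s(m)=2^{cm}$, at input length $m$, to obtain $B$. Define a circuit $D$ of size $2^{O(m)}$ by
\[
D(g)=1\iff B(\ttable(g,m^{k'}),1^t)\text{ is a $P$-proof of }\ttable(g,m^{k'})\text{ for some }t\le s(m).
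\]
Argue in \APC, and let $g$ be easy. Then $\ttable(g,m^{k'})$ is falsifiable, so $D(g)=0$ by reflection. By the previous paragraph, $\ttable(g\oplus h_m,2^{Km^\gamma},1/2-\epsilon_m)$ has a $P$-proof of size at most $s(m)$. So $D(g\oplus h_m)=1$, by the provable statement $\aut_P(B,\Phi_{k'},s)$.
\medskip

\noindent\emph{The learner.} Let $A$ be the learner that Lemma \ref{l:learner} builds from the design, $D$ and $h_m$. Since $m=o(n^\gamma)$, it has size $2^{O(m)}\le2^{Kn^\gamma}$, and $2^{-\ell n^\gamma}\le\epsilon_n\le1/(16M)$.

Continue in \APC. If $f$ has a circuit of size $n^k$, then every $g_w$ is easy, so (\ref{e:sep}) holds with $h_m$ in place of $h$. The member $y$ of the sequence $h$ used for counting is hard. Hence Lemma \ref{l:learner} gives ${\Pr}^y[Y]_{2^{-\ell n^\gamma}}\ge\epsilon_n$. All premises of this argument are provable and have parameters of length $2^{O(n)}$. By Lemma \ref{l:transfer}, $P$ proves efficiently the formula in Item 1.
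\end{proof}

\end{document}
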